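# The maximal degree of a smooth plane modular curve is 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a modular curve attached to a congruence subgroup of SL₂(ℤ) cannot be a smooth plane curve of degree greater than 12. The bound is attained by a curve of level 60 uniformized by the Rogers–Ramanujan functions. We also prove that no modular curve of Shimura type is a smooth plane curve of degree at least 5.

## 1. Introduction

A *modular curve* is the compact Riemann surface $X_\Gamma$ attached to a congruence subgroup $\Gamma\subset \mathrm{SL}_2(\mathbb Z)$. We always assume $-1\in\Gamma$.

Anni, Assaf and Lorenzo García [AAL] deduced from Abramovich's gonality bound [Ab] that a smooth plane modular curve has degree at most 18. They asked whether any modular curve of genus greater than 3 has a smooth plane model. For curves of Shimura type they excluded degrees 5, 6 and 7, and all but four curves in degree 8. Derickx and Najman [DN] extended the result on quintics to positive characteristic, and Padurariu [Pad] treated the Shimura curves $X_0^D(N)$ with $D>1$. To my knowledge, 18 has remained the best general bound. We find the optimal one.

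**Theorem A.** *If a modular curve is isomorphic over $\mathbb C$ to a smooth plane curve of degree $d$, then $d\le 12$. This is sharp: the genus 55 curve*
$$z^{12}=xy\,(x^{10}-11x^5y^5-y^{10})$$
*is a modular curve of level 60 and index 720. The degrees 6 and 8 also occur.*

So the question of [AAL] has a positive answer. We also finish their classification for Shimura type. By [AAL, §3.3], these curves are isomorphic to the curves $X_\Delta(M)$ between $X_1(M)$ and $X_0(M)$.

**Theorem B.** *No curve $X_\Delta(M)$ is a smooth plane curve of degree $d\ge5$.*

The examples rest on classical material. In particular, the Fermat octic is known to be a congruence curve [PS]. The main work is the upper bound, which has three steps.

1. An eigenvalue inequality of Bourguignon–Li–Yau gives $d\le15$.
2. Ogg's count of supersingular points, combined with the Stöhr–Voloch bound, shows that the level is divisible by 210 when $d\ge13$.
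3. A classification of the degree 3 maps from smooth plane curves (Proposition 2), together with group theory at 2 and 3, excludes these levels.

Theorem B uses [AAL] in degrees 6 and 8. No new machine computation is used. We do not decide here whether degrees 5, 7, 9, 10 and 11 occur for arbitrary congruence subgroups.

**Notation.** Write $\mu$ for the index of $\Gamma$, $N$ for its level, $c$ for the number of cusps, and $e_2,e_3$ for the numbers of elliptic points. By Wohlfahrt's theorem, $N$ is the least common multiple of the cusp widths. Put $\Theta=6c+3e_2+4e_3\ge6$. The genus formula is $\mu=12(g-1)+\Theta$. For a smooth plane curve of degree $d$ it becomes
$$\mu=6d(d-3)+\Theta. \tag{1}$$

## 2. The examples

Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\chi:\mathrm{SL}_2(\mathbb Z)\to\mathbb Z/12$ be the character with $\chi(T)=1$. It has level 12.

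A cyclic cover of $\mathbb P^1$ of degree $k$, totally branched at exactly $k$ points with the same local monodromy, has an equation $z^k=f(x,y)$ with $f$ squarefree of degree $k$. This is a smooth plane curve.

**Degree 12.** The curve $X(5)$ has genus 0 and no elliptic points, and its twelve cusps form an icosahedron. Each cusp stabilizer in $\Gamma(5)$ is generated by a conjugate of $T^5$, on which $\chi$ takes the value 5. Hence
$$\Gamma=\pm\{\gamma\in\Gamma(5):\chi(\gamma)=0\}$$
defines a cover as above with $k=12$ and $f$ the icosahedral form. This is the curve of Theorem A.

It has a classical uniformization (see [Du]). Let $G(q),H(q)$ be the Rogers–Ramanujan functions, and put $x=q^{-1/60}G(q)$ and $y=q^{11/60}H(q)$. Then $y/x$ generates the function field of $X(5)$, and Ramanujan's identity
$$HG^{11}-q^2GH^{11}=1+11qG^6H^6$$
is our equation with $z=1$. These $q$-expansions are rational, so the curve is a modular curve over $\mathbb Q$.

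**Degree 6.** On $\Gamma(4)$, combine $\chi \bmod 3$ with the character
$$1+4\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)\longmapsto a+b+c \bmod 2.$$
Both take the value 1 on every conjugate of $T^4$. The six cusps of $X(4)$ form an octahedron, so we obtain $z^6=xy(x^4-y^4)$, of level 24.

**Degree 8.** Weber's functions are modular of level 48 and satisfy $\mathfrak f^8=\mathfrak f_1^8+\mathfrak f_2^8$. The field $\mathbb C(\mathfrak f_1/\mathfrak f,\mathfrak f_2/\mathfrak f)$ contains $\lambda=(\mathfrak f_2/\mathfrak f)^8$, and hence $j$. So it is the function field of a modular curve, namely the Fermat octic.

## 3. Maps from smooth plane curves

In this section $X\subset\mathbb P^2$ is a smooth complex curve of degree $d\ge5$, and $L=\mathcal O_X(1)$. Classically, $|L|$ is the only $g^2_d$ on $X$, so automorphisms of $X$ are linear. A *projection* is a map $X\to\mathbb P^1$ given by projecting from a point. It has degree $d$ or $d-1$.

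A nontrivial automorphism either has three distinct eigenvalues, and then at most three fixed points, or is a *homology*, fixing a line (its axis) and a point (its centre). The axis meets $X$ transversally, because the automorphism acts nontrivially on the tangent space at a fixed point. The projection from the centre factors through the quotient by the homology.

An involution is a homology, and it has an even number of fixed points by Riemann–Hurwitz. Thus it has $d$ fixed points if $d$ is even. If $d$ is odd it has $d+1$, one of which is its centre.

The following lemma is known (compare [GR]). The proof is Lazarsfeld's method [La].

**Lemma 1.** *Let $\mathcal A$ be a globally generated line bundle on $X$ of degree $b$, with $0<b<d^2/4$. There is an integer $k$ with $1\le k<d/2$ such that*
$$k(d-k)\le b\le kd\qquad\text{and}\qquad H^0(L^k\otimes\mathcal A^{-1})\ne0.$$
*In particular, every map $X\to\mathbb P^1$ of degree at most $d$ is a projection.*

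*Proof.* Choose a surjection $\mathcal O_{\mathbb P^2}^2\to\mathcal A$. The dual $\mathcal E$ of its kernel is a rank 2 bundle with $c_1=d$ and $c_2=b$, and there is an exact sequence
$$0\to\mathcal O^2\to\mathcal E\to L^d\otimes\mathcal A^{-1}\to0.$$
Since $d^2>4b$, Bogomolov's theorem gives a sequence $0\to\mathcal O(d-k)\to\mathcal E\to I_Z(k)\to0$ with $k<d/2$ and $Z$ finite. Thus $b\ge k(d-k)$. There is no nonzero map $\mathcal O(d-k)\to\mathcal O^2$, so $\mathcal O(d-k)$ maps nontrivially to $L^d\otimes\mathcal A^{-1}$. This gives the section, and hence $kd\ge b>0$. ∎

**Proposition 2.** *Let $d\ge10$, and let $\pi:X\to Y$ be a map of degree 3 to a smooth curve, with ramification divisor of degree $R$. Then one of the following holds.*

1. *$\pi$ is the quotient by an automorphism with at most three fixed points.*
2. *The projection from some point $O$ factors through $\pi$, and $R\ge2d$. If $O\in X$, then $\pi$ is totally ramified at $O$.*

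*Proof.* If $\pi$ is Galois, this follows from the remarks above. Assume it is not.

Write $\pi^*\pi(x)=x+x'+x''$ and regard points as column vectors. Consider the morphism
$$x\longmapsto[x'x''^{\,t}+x''x'^{\,t}]$$
from $X$ to the $\mathbb P^5$ of symmetric matrices. The hyperplane given by the square of a general linear form pulls back to a divisor of degree $2d$. Since $2d<d^2/4$ and $2d<3(d-3)$, Lemma 1 shows that $\mathcal O(1)$ pulls back to $L^2$. So the morphism is given by a symmetric matrix $\Psi(x)$ of quadratic forms that vanishes nowhere on $X$.

The sextic $\det\Psi$ vanishes on $X$, so it vanishes identically. Hence
$$\operatorname{adj}\Psi=\delta\,\ell\,\ell^{\,t},$$
where $\ell$ is a vector of coprime forms of degree $i\le2$ and $\delta$ is a form of degree $4-2i$. On $X$, writing $\Psi=u\,(x'x''^{\,t}+x''x'^{\,t})$, we have
$$\operatorname{adj}\Psi=-u^2(x'\times x'')(x'\times x'')^t. \tag{2}$$
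So for general $x\in X$, the vector $\ell(x)$ represents the line through $x'$ and $x''$. This excludes $i=0$.

If $i=2$, then $\delta$ is constant. By (2), in affine coordinates $x'\times x''$ is then defined over $\mathbb C(X)$. Exchanging $x'$ and $x''$ changes its sign, so each of them is defined over $\mathbb C(X)$. This makes $\pi$ Galois.

Therefore $i=1$. The bilinear form $\beta(x,y)=\ell(x)\cdot y$ vanishes on every pair of distinct points of a general fibre.

Suppose a general fibre is not collinear. In the basis it defines, $\beta$ is diagonal and nondegenerate. Choose coordinates in which $\ell(x)=x$. Then $\Psi(x)x=0$ and $\operatorname{tr}\Psi(x)=0$ on $X$, and hence identically. Evaluating traceless symmetric matrices at $x$ gives a surjection $\mathcal O^5\to\mathcal O(1)^3$ on $\mathbb P^2$. Its kernel $\mathcal K$ has rank 2 and $c_1=-3$, and $\Psi$ is a nonzero section of $\mathcal K(2)\cong\mathcal K^\vee(-1)$. But the sequence
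$$0\to\mathcal O(-2)^3\to\mathcal O(-1)^5\to\mathcal K^\vee(-1)\to0$$
shows that there is no such section.

So the fibres are collinear, and $\beta(x,x)=0$. Thus $\ell(x)=O\times x$ for some point $O$, and the projection from $O$ factors through $\pi$.

By (2), $\operatorname{adj}\Psi$ vanishes on $X$ to order 2 at each point of total ramification, to order 1 at the unramified point of each simply ramified fibre, and nowhere else. These orders sum to $R$. Since $\delta$ is a quadratic form, $R\ge2d$. If $O\in X$, then $\ell(O)=0$, so the order at $O$ is at least 2. ∎

## 4. Bounding the index and the level

From now on $X=X_\Gamma$ is a smooth plane curve of degree $d\ge5$.

**Lemma 3.** *We have $\mu\le\frac{18\cdot4096}{975}\,d<75.62\,d$. In particular $d\le15$.*

*Proof.* This is the argument of [BLY]. Let $\nu$ be the hyperbolic measure on $X$, of mass $\pi\mu/3$. It gives each line measure zero, so the function $M\mapsto\int\log(|Mx|/|x|)\,d\nu$ tends to infinity on $\mathrm{SL}_3(\mathbb C)$. Choose coordinates at a minimum. Then the entries of
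$$F(x)=\frac{xx^*}{|x|^2}-\frac13I$$
have mean zero. We have $\operatorname{tr}F^2=2/3$, and the total Dirichlet energy of the entries is $4\pi d$. The Kim–Sarnak bound $\lambda_1\ge975/4096$ [KS] gives
$$\frac{975}{4096}\cdot\frac23\cdot\frac{\pi\mu}3\le4\pi d.$$
Now apply (1). ∎

We use the following standard facts; see [Og], [BGGP, Lemmas 3.20–3.21], [Po, §3] and, for good reduction, [KM]. Let $p$ be a prime not dividing the level of a modular curve of index $\mu$, and put $q=p^2$. The curve has a smooth proper model over the unramified quadratic extension of $\mathbb Z_p$ on which all supersingular points are $\mathbb F_q$-rational. There are at least $(p-1)\mu/12$ of them. The inequality is strict if an elliptic point has supersingular reduction.

By Hensel's lemma the generic fibre has a rational point. So every Galois-invariant line bundle class descends to the ground field. It then specializes to a line bundle over $\mathbb F_q$ of the same degree, with at least as many sections.

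**Lemma 4.** *Let $\Gamma\subsetneq\Gamma'$, where the level of $\Gamma'$ is not divisible by 6. If a projection factors through $X\to Y=X_{\Gamma'}$, then $\mu\le60d$, and so $d\le12$.*

*Proof.* Let $m=[\Gamma':\Gamma]$. By Lemma 1, every map $Y\to\mathbb P^1$ of degree at most $d/m$ pulls back to a projection. Its centre is the common point of the lines spanned by general fibres of $X\to Y$. So $Y$ has exactly one such pencil, which is therefore Galois-invariant.

Specialize at a prime $p\in\{2,3\}$ not dividing the level of $\Gamma'$. Counting points gives
$$\frac{(p-1)\mu}{12m}\le\frac{(p^2+1)d}{m}.$$
For both primes this says $\mu\le60d$. ∎

**Lemma 5.** *The index satisfies the following bounds.*

| $d$ | 8 | 10 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|
| always, $\mu\ge$ | 246 | 426 | 654 | 786 | 930 | 1086 |
| always, $\mu\le$ | 604 | 756 | 907 | 983 | 1058 | 1134 |
| if $2\nmid N$, $\mu\le$ | 336 | 408 | 600 | 660 | 720 | 780 |
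| if $3\nmid N$, $\mu\le$ | | 492 | 600 | 660 | 720 | 780 |
| if $5\nmid N$, $\mu\le$ | | 510 | 756 | 756 | 912 | 912 |
| if $7\nmid N$, $\mu\le$ | | | 720 | 792 | 868 | 1080 |

*Proof.* The first two rows are (1) and Lemma 3.

Let $p\nmid N$, and let $P$ be the number of $\mathbb F_q$-points of the reduction of $X$. Then $\mu\le12P/(p-1)$. Specialize $L$, choose three independent sections over $\mathbb F_q$, and remove base points. This gives a map of some degree $r$ onto a geometrically integral plane curve $C$ of degree $k\ge2$, with $rk\le d$. If $r=1$, comparing genera shows that $C$ is smooth of degree $d$.

Let $P_C$ be the number of $\mathbb F_q$-points of the normalization of $C$. Then $P\le rP_C$, and projecting from a rational point gives $P_C\le(k-1)(q+1)$.

*The primes 2 and 3.* We have $P\le q^2+q+1$ if $r=1$, and $P\le(d-2)(q+1)$ if $r\ge2$. This gives the entries with $d\ge12$.

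For $d=8,10$ we use the Homma–Kim theorem [HK]: $\#C(\mathbb F_q)\le(k-1)q+1$, except for one quartic over $\mathbb F_4$ with 14 points. If $C$ has a rational singular point, projecting from it gives $P_C\le(k-2)(q+1)$. Otherwise $P_C=\#C(\mathbb F_q)$. Thus for $q=4$ we get $P_C\le5,9,14,17$ for $k=2,3,4,5$. So $P\le28$ for $d=8$ and $P\le34$ for $d=10$. For $q=9$ and $d=10$ we get $P\le82$.

*The primes 5 and 7.* If $C$ is Frobenius classical, then $P_C\le k(k+q-1)/2$ by [SV, Theorem 2.13]. So
$$P\le d(d+q-1)/2. \tag{3}$$

Otherwise its Frobenius order is at least $p$, and $k\ge p+1$ [SV, HV]. At a rational branch, the orders of contact with lines then satisfy $j_2-j_1\ge p$ [SV, Corollary 2.6]. So the projection from that point is ramified there to order at least $p$, and
$$P_C\le(k-1)(q+1)-(p-1). \tag{4}$$
If moreover $C$ is smooth, then $P_C=k(q-k+2)$ by [HV], and $k\equiv1\pmod p$ by [HV, Par].

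For $p=5$, the smooth nonclassical case still satisfies (3), since $d\ge10$. The remaining cases are $r=2$ with $k=6$ or $7$. There (4) gives $P\le252$ (requiring $d\ge12$) or $P\le304$ (requiring $d\ge14$). For $p=7$, the only nonclassical case is $r=1$, $d=15$, with $P=540$. These bounds give the table. ∎

**Corollary 6.** *If $d\ge13$, then $210\mid N$.*

*Proof.* By the table, $30\mid N$, and it remains to exclude $d=13$ with $7\nmid N$. In that case $P\le396$ and $786\le\mu\le792$, so $c\le2$.

If $c=1$, then $N=\mu$, which is not divisible by 30. If $c=2$, then $\mu=792$. The two cusp widths differ, since otherwise $N=396$. So both cusps are $\mathbb F_{49}$-rational, and $P\ge\mu/2+2=398$, a contradiction. ∎

## 5. Proof of Theorem A

### 5.1. Group-theoretic preliminaries

Put $S_p=\mathrm{SL}_2(\mathbb Z_p)$ and $S=\prod_pS_p$. Let $H\subset S$ be the closure of $\Gamma$, and write $X=X(H)$. The cusps are the orbits on $H\backslash S$ of the upper unipotent group $U=\prod_p U_p$. The numbers $e_2$ and $e_3$ count the fixed points on $H\backslash S$ of elements $s,\rho\in\mathrm{SL}_2(\mathbb Z)$ of orders 4 and 3. So $\mu,c,e_2,e_3$ are multiplicative for direct products of groups of coprime levels, each containing $-1$.

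Let $H_p$ be the projection of $H$ to $S_p$. Put
$$K_p=H\cap S_p,\qquad n_p=[S_p:K_p],\qquad \gamma_p=\frac{|K_p\backslash S_p/U_p|}{n_p}.$$
Then $p\mid N$ if and only if $n_p>1$. The curve $X^{(p)}=X(HS_p)$ has level prime to $p$, and $X\to X^{(p)}$ has degree $n_p$.

**Lemma 7.** *We have $c=\mu\prod_p\gamma_p$. If $n_p$ is even, then $\gamma_p\le1/2$.*

*Proof.* The ratio $c/\mu$ is the average over $g\in S$ of $1/[gUg^{-1}:H\cap gUg^{-1}]$. A closed subgroup of the procyclic group $gUg^{-1}$ is the product of its pro-$p$ parts. This proves the formula.

The group $S_p$ is topologically generated by $U_p$ and one conjugate of $U_p$. So the bipartite graph whose vertices are the orbits of these two groups, and whose edges are the $n_p$ cosets, is connected. Hence $2n_p\gamma_p-1\le n_p$, which gives the second claim. ∎

We need the following groups, listed with their labels in the Cummins–Pauli tables [CP].

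| group | 2A $=J$ | 4A $=E$ | 3A $=W$ | 3B $=B$ | 5A | 5B | 5C | 5D | 7A | 7B | 7C |
|---|---|---|---|---|---|---|---|---|---|---|---|
| index | 2 | 4 | 3 | 4 | 5 | 6 | 10 | 12 | 7 | 8 | 14 |
| $c$ | 1 | 1 | 1 | 2 | 1 | 2 | 2 | 4 | 1 | 2 | 2 |
| $e_2$ | 0 | 2 | 3 | 0 | 1 | 2 | 2 | 0 | 3 | 0 | 2 |
| $e_3$ | 2 | 1 | 0 | 1 | 2 | 0 | 1 | 0 | 1 | 2 | 2 |

Here $E$ is the preimage of a point stabilizer in $\mathrm{SL}_2(\mathbb Z/4)/\pm1\cong\mathrm{Sym}_4$, and $W$ is the preimage of $Q_8\subset\mathrm{SL}_2(\mathbb F_3)$. The groups 3B, 5B and 7B are preimages of Borel subgroups. The groups 7A and 7C are preimages of $\mathrm{Sym}_4$ and $\mathrm{Alt}_4$ in $\mathrm{PSL}_2(\mathbb F_7)$.

We use these standard facts, stated up to conjugacy in $\mathrm{GL}_2$.

* The abelianization $S_2/S_2'\cong\mathbb Z/4$ is generated by $T$. The group $S_2'$ does not contain $-1$ and is topologically generated by the elements of order 3 of $S_2$. The subgroups of $S_2$ of index 2, 4 and 8 are, respectively: $J$; $S_2'$ and $E$; and the subgroups of index 2 in $E$. (For subgroups containing $-1$, see [CP]. If $-1\notin F$, then $\pm F$ has no element of order 4, which forces $\pm F=J$ and $F=S_2'$.)
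* The abelianization of $S_3$ is $S_3/W\cong\mathbb Z/3$, and $W$ is the only subgroup of index 3. The proper open subgroups of index prime to 3 are $B$ and its subgroup of index 2.
* A proper subgroup of $S_5$ containing $-1$ has level 5 if its index is less than 30. It is one of 5A–5D if its index is less than 15. A proper subgroup of $S_7$ containing $-1$ has level 7 if its index is less than 49. It is one of 7A–7C if its index is less than 21.

### 5.2. Reduction to five values of the index

Suppose that $d\ge13$. Then $d\le15$, $\mu\le1134$ and $210\mid N$. Every involution of $X$ has at least 14 fixed points. By Lemma 4, no projection factors through $X^{(2)}$ or $X^{(3)}$. This has two consequences.

**(a) $n_2$ is even and $n_2\ge4$.** If $n_2=2$, then $X^{(2)}$ is the quotient by a homology, which is impossible. If $n_2=3$, then $X\to X^{(2)}$ is not Galois, because $S_2$ has no quotient of order 3. This contradicts Proposition 2. Finally, $n_2$ divides $3\cdot2^i$ for some $i$.

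**(b) If $n_3=3$, then $X\to X^{(3)}$ is cyclic with at most three ramification points, which include all the cusps.** Indeed $K_3=W$ is the commutator subgroup of $S_3$, so $H$ is normal in $HS_3$. Every conjugate of $U_3$ surjects onto $S_3/W$, so all cusps ramify. A generator of the Galois group is not a homology.

Put $K=H\cap(S_2\times S_3)$ and let $n$ be its index in $S_2\times S_3$. Let $A$ be the projection of $H$ to $\prod_{p\ge5}S_p$, and let $a$ be its index. Then $\mu=na$.

Let $\bar K_2$ and $\bar K_3$ be the projections of $K$. Goursat's lemma gives
$$Q:=\bar K_2/K_2\cong\bar K_3/K_3,\qquad[S_2:\bar K_2]=n/n_3,\qquad n_2=|Q|\,n/n_3.$$
For $p=2,3$, the group $H_p$ normalizes both $K_p$ and $\bar K_p$.

If $3\nmid n_3$, then $|Q|\le n_3/4$, so $n\ge4n_2\ge16$. Since $n$ is even and has no prime factor other than 2 and 3, either $n=6$ or $n\ge12$.

Let $p\ge5$ divide $N$. The order of $\prod_{\ell<p}S_\ell$ is prime to $p$, and $S_p$ is generated by pro-$p$ elements. Taking pro-$p$ parts, we see that $H\cap\prod_{\ell\le p}S_\ell$ cannot surject onto $S_p$, since otherwise $S_p\subset H$. Its image therefore has index at least $p$. The product of these indices is $a$, and $a\le1134/6=189<5\cdot7\cdot11$. So 5 and 7 are the only such primes, and we regard $A$ as a subgroup of $H_5\times H_7$.

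For $p=5,7$, taking pro-$p$ parts shows in the same way that $K_p$ contains every pro-$p$ element of $H_p$. So $H_p\ne S_p$, and $\gamma_p$ can be computed from $H_p$. The indices of $H_5$ and $H_7$ are at most 27 and 37, so their levels are 5 and 7. Lemma 7 and its proof now give
$$c=c_K\,c(A),\qquad c(A)=a\gamma_5\gamma_7\ge a/35, \tag{5}$$
where $c_K=n\gamma_2\gamma_3$ is the number of orbits of $U_2\times U_3$ on the cosets of $K$.

Suppose $n=6$. Then $n_2=6$, so $S_2$ is transitive on the six cosets of $K$. The commuting group $S_3$ therefore acts through a group of order dividing 6, so $n_3=3$. By (b) and (5), $a\le105$ and $\mu\le630$, which is too small.

Thus $n\ge12$ and $35\le a\le94$. It follows that
$$n\in\{12,16,18,24,32\},\qquad a\in\{35,40,42,48,70,80,84\}.$$
Comparing with Lemma 5 leaves the following possibilities.

| $\mu$ | $(n,a)$ | $d$ | $\Theta$ | $\mu\gamma_5\gamma_7$ | local groups |
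|---|---|---|---|---|---|
| 840 | (24, 35), (12, 70) | 13 | 60 | 24 | 5A or 5C; 7A or 7C |
| 864 | (18, 48) | 13 | 84 | 72 | 5B; 7B |
| 960 | (24, 40), (12, 80) | 13 or 14 | 180 or 36 | 48 | 5A or 5C; 7B |
| 1008 | (24, 42), (12, 84) | 14 | 84 | 48 | 5B or 5D; 7A or 7C |
| 1120 | (32, 35), (16, 70) | 15 | 40 | 32 | 5A or 5C; 7A or 7C |

If $\mu=864$, then $e_2=e_3=0$, so $c=14$. This contradicts (5), as $c(A)=4$.

In the other rows $9\nmid n$, so $n_3$ is 3 or even. Hence $\gamma_2\gamma_3\le1/4$, and
$$c\le12,\qquad\text{with } c\le6\text{ if }\mu=840. \tag{6}$$

**(c) If $H_p \bmod p$ is a Borel subgroup for $p=3$ or $p=7$, then $H$ has no overgroup of index 2.** Such an overgroup normalizes $H$, so modulo $p$ it lies in the same Borel subgroup. It then has no elliptic point of order 2. The corresponding involution of $X$ would fix only cusps, contradicting (6).

### 5.3. The case where $H_3 \bmod 3$ is a Borel subgroup

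Here $e_2=0$. This excludes $\mu=1008$, where $e_3=0$ would give $c=14$.

By (c), $-1\in K_3$. Since $B/\pm1$ is a pro-3 group, $n_3\in\{4,12\}$. If $n_3=4$, then $Q=1$ and $n_2=n/4\in\{4,6,8\}$. If $n_3=12$, then $|Q|$ divides 3, which forces $n=24$ and $n_2=6$.

The group $Z=N_{S_2}(K_2)/K_2$ has no central involution, since one would give an overgroup of $H$ of index 2. This excludes $n_2=8$ and $K_2=S_2'$.

If $K_2=E$, then $\mu=1120$ and $H=E\times B\times A$ with $a=70$. By (c), $A=\mathrm{5C}\times\mathrm{7A}$. Then $c=4$ and $e_3=1$, so $\Theta=28\ne40$.

So $n_2=6$ and $n=24$. As $K_2$ has index 2 in a Sylow subgroup, $|Z|$ is 2 or 6, and hence 6. Thus $K_2$ is the kernel of $S_2\to\mathrm{SL}_2(\mathbb F_2)=\mathrm{Sym}_3$. Moreover $A$ is $\mathrm{5A}\times\mathrm{7A}$ or $\mathrm{5A}\times\mathrm{7B}$, with $e_3(A)=2$ or $4$. Consider the tower
$$X\xrightarrow{\ 3\ }Y=X(HJ)\xrightarrow{\ 2\ }X^{(2)}=X(S_2\times B\times A).$$
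The curve $X^{(2)}$ has $e_3(A)$ elliptic points of order 3, and $Y$ has $2e_3(A)$. On the six cosets above an elliptic point of $X^{(2)}$, the element $\rho$ acts as $x\mapsto ux\rho$ on $\mathrm{Sym}_3$, for some $u$. This permutation has at most three fixed points. Therefore $e_3\le3e_3(A)$, and $X\to Y$ has at least $e_3(A)$ points of total ramification.

*Suppose $\mu=960$.* Then $\Theta\le72+48<180$, so $d=14$. Projections have degree 13 or 14 and cannot factor through $Y$. By Proposition 2 there are at most three ramification points, whereas we found at least four.

*Suppose $\mu=840$.* Then $6c+4e_3=60$ with $c,e_3\le6$, so $c=e_3=6$. The curve $Y$ has index 280, at most four cusps, $e_2(Y)=0$ and $e_3(Y)=4$. So $2g(Y)-2\ge40$, and $X\to Y$ has $R\le130-120=10$.

By Proposition 2 this map is Galois. Thus $H_2$ centralizes $J/K_2$, so $H_2\subset J$. The projection of $H$ to $S_2\times S_3$ therefore lies in $J\times B$. Its quotient by $K$ has order dividing 3 and is also a quotient of $A$. Since 7A has no quotient of order 3, it follows that $H_7\subset H$.

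So $H_7=\mathrm{7A}$ is a direct factor of $H$. By multiplicativity, $X^{(7)}$ has index 120 and $(c,e_2,e_3)=(6,0,6)$, and so has genus 6. Its gonality is 2, 3 or 4. Hence $X$ has a map to $\mathbb P^1$ of degree 14, 21 or 28. But for $d=13$, Lemma 1 allows only the degrees 12, 13 and 22–26 below 30. This is a contradiction.

### 5.4. The case where $H_3 \bmod 3$ is not a Borel subgroup

First, $K_3\bmod3$ has no element of order 3. If it had one and were a proper subgroup, it would lie in a unique Borel subgroup, which $H_3$ would normalize. If it were all of $\mathrm{SL}_2(\mathbb F_3)$, then $n_3$ would be a power of 3. This would give $n_3=3$ and $K_3=W$, which is absurd.

Since $9\nmid n_3$, it follows that $K_3$ is the preimage of a subgroup of $Q_8$. Hence
$$n_3\in\{3,6,12,24\},\qquad\gamma_3=1/3,\qquad n\in\{12,24\},\qquad\mu\in\{840,960,1008\}.$$

We will use the following observation twice.

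**(d) $H$ is not a subgroup of index 2 in $E\times W\times A$.** Otherwise $n=24$, and $a\ne40$ by (c). For $a=35$, the product has $(\mu,c,e_2,e_3)=(420,1,18,0)$ and genus 31. For $a=42$, it has $(504,2,36,0)$ and genus 33. But an involution of $X$ has 14 fixed points, so the quotient has genus 30 if $d=13$ and genus 36 if $d=14$.

**Case 1: $n_3=3$.** Put $Y=X^{(3)}$. By (b) and Riemann–Hurwitz, $X\to Y$ has exactly two ramification points, because $d(d-3)\equiv4\pmod6$.

We claim that at least half of the elliptic points of order 3 of $Y$ are branch points. Write $HS_3=S_3\times H'$. Then $H$ is the kernel of a cubic character $\chi_3\psi$, where $\chi_3$ is a character of $S_3$ with $\chi_3(\rho)\ne1$ and $\psi$ is a character of $H'$. An elliptic point $H'g$ is unbranched exactly when
$$\psi(g\rho g^{-1})=\chi_3(\rho)^{-1}.$$
For $p\ne3$, the ring $\mathbb Z_p[\rho]$ has a unit of norm $-1$. So some $t\in\prod_{p\ne3}S_p$ conjugates $\rho$ to $\rho^{-1}$. The permutation $H'g\mapsto H'gt$ sends unbranched elliptic points to branched ones, which proves the claim. Consequently
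$$e_3(Y)\le2(2-c).$$

The map $Y\to X(A)$ has degree 4 or 8. Above each elliptic point of order 3 of $X(A)$, it therefore has at least one, respectively two, elliptic points.

If $c=1$, then $a=35$ by (5), and $e_3(Y)\ge4$. This is impossible. So $c=2$ and $e_3(A)=0$. For $\mu=840$ or $960$, the group $A$ has index at most 2 in $H_5\times H_7$, and so $e_3(A)>0$. Hence $\mu=1008$, and (5) gives $a=42$, $n=24$ and $c_K=1$.

Thus $\bar K_2$ has index 2 in $E$, and its normalizer is $E$. Since $U_2$ is transitive on its cosets, $\bar K_2\not\subset J$. So $\bar K_2$ surjects onto $\mathrm{Sym}_3$ and has no quotient of order 3. Hence $Q=1$ and $K=\bar K_2\times W$. The group $A=\mathrm{5B}\times\mathrm{7A}$ also has no quotient of order 3, so $H_3=W$. Therefore $H$ has index 2 in $E\times W\times A$, contradicting (d).

In the remaining cases $n_3\ge6$, so $\bar K_2$ has index at most 4. Either $\bar K_2=E$ or $\bar K_2\supset S_2'$.

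**Case 2: $\bar K_2=E$.** Then $n=24$ and $n_3=6$. The normalizers of $\bar K_2$ and $K_3$ are $E$ and $W$. This again contradicts (d).

**Case 3: $\bar K_2\supset S_2'$ and $Q$ is a 2-group.** Then $K_2$ contains every element of order 3 of $S_2$, so $K_2=S_2'$ by (a). The cover $X\to X^{(2)}$ is cyclic of degree 4, and a generator of its group fixes every cusp. This generator is not a homology, so $c\le3$. Since $c=\mu\gamma_5\gamma_7/12$, we get $\mu=840$.

Let $z\in S$ be $-1$ at the prime 2 and 1 elsewhere. It is central and not in $H$, so it defines an involution of $X$. The noncuspidal fixed points are the pairs $\{Hg,Hgs\}$ with $Hgz=Hgs$. The element $zs^{-1}$ equals $s$ at 2 and $s^{-1}$ at the odd primes, so it is conjugate to $s$ in $S$. Hence there are $e_2/2$ such pairs. The involution therefore has at most $c+e_2/2\le\Theta/6=10$ fixed points, a contradiction.

**Case 4: $\bar K_2\supset S_2'$ and 3 divides $|Q|$.** An element of order 3 normalizes $K_3\bmod3$, so $n_3\ge12$. Thus $Q$ is a subgroup of $\mathrm{Alt}_4$ or $\mathrm{SL}_2(\mathbb F_3)$, and it has a quotient of order 3. Since $S_2$ has none, we get $\bar K_2=J$, $n=24$ and $n_3=12$.

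If $|Q|=3$, then $\bar K_3$ is a conjugate of $B$ normalized by $H_3$, contrary to our assumption. So $Q=\mathrm{Alt}_4$. As $\Gamma(2)/\pm1$ has two generators, $K_2$ must be the closure of $\pm\Gamma(4)$.

Hence $K$ is the preimage of a diagonal $\mathrm{Alt}_4$ in $\mathrm{Sym}_4\times\mathrm{Alt}_4$. This subgroup is its own normalizer, so $H=K\times A$. The group $K$ has two cusps, each of width 12, and $e_2(K)=0$. The centralizer of $\rho$ in $\mathrm{Sym}_4\times\mathrm{Alt}_4$ has order 9, and its conjugacy class meets the diagonal in four elements. So $e_3(K)=9\cdot4/12=3$. Therefore
$$\Theta=12\,c(A)+12\,e_3(A)=36,\ 72,\ 24\qquad\text{for } a=35,\ 40,\ 42.$$
None of these agrees with the corresponding row of the table in §5.2.

All cases are impossible, so $d\le12$. Together with §2, this proves Theorem A. ∎

## 6. Proof of Theorem B

Let $X=X_\Delta(M)$, with $-1\in\Delta\subset(\mathbb Z/M)^\times$, be a smooth plane curve of degree $d\ge5$. Then $M\ge11$, and $d\le12$ by Theorem A.

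The map $X\to X_0(M)$ is defined over $\mathbb Q$ and is Galois with group $D=(\mathbb Z/M)^\times/\Delta$. Put $m=|D|$. Then $\mu=m\psi(M)$, where $\psi(M)=M\prod_{p\mid M}(1+1/p)$.

For $e\mid M$, put $t=\gcd(e,M/e)$. The curve $X_0(M)$ has $\varphi(t)$ cusps of denominator $e$. The inertia group $I_t\subset D$ at each of them is the image of the group $1+(M/t)\mathbb Z \bmod M$, which is cyclic of order $t$. So the number of cusps of $X$ of denominator $e$ is
$$c(e)=m\varphi(t)/|I_t|. \tag{7}$$

### Odd degree

The Fricke involution $w$ acts on $X$ and inverts $D$. Since $d$ is odd, its centre lies on $X$. An involution in $D$ would commute with $w$ and so fix this centre. That is impossible, because point stabilizers are cyclic. So $m$ is odd.

It follows that $w$ fixes exactly one point above each fixed point of $w_M$ on $X_0(M)$. Thus $w_M$ has $d+1\ge6$ fixed points.

It also follows that the lifts of $w_M$ are conjugate under $D$. Their centres form a single Galois-stable $D$-orbit, so $w_M$ has a rational fixed point. By [Og], the fixed points of $w_M$ are $h(-4M)$ CM points of discriminant $-4M$, together with $h(-M)$ CM points of discriminant $-M$ when $M\equiv3\pmod4$. In the latter case $h(-4M)$ is $h(-M)$ or $3h(-M)$. A rational fixed point forces one of these class numbers to be 1. Then there are at most four fixed points, a contradiction.

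### Degrees 6 and 8

By [AAL, Theorem 1.1 and §5], only the curves labelled 41A21, 91A21, 91B21 and 137A21 remain, all with $d=8$. Their levels are odd, so $246\le\mu\le336$ by Lemma 5, and $M\in\{41,91,137\}$.

* If $M=41$, then $\mu=42m$ with $m\mid20$, which is never in this range.
* If $M=137$, then $m=2$. The involution in $D$ fixes no cusp, and $X_0(137)$ has only two elliptic points. So it has fewer than 8 fixed points.
* If $M=91$, then $m=3$, $\mu=336$, $c=12$ and $e_2=0$, so $e_3=6$ by (1). These elliptic points are supersingular at 2. Hence there are more than $\mu/12=28$ supersingular points, contradicting the bound $P\le28$ in the proof of Lemma 5.

### Degrees 10 and 12

By Lemma 5, $M$ is even, and $3\mid M$ if $d=12$. Write $M=2^kM'$ with $M'$ odd, and let $\omega$ be the number of prime factors of $M'$.

**Suppose $k=1$.** The map $\pi:X\to X'=X_\Delta(M')$ has degree 3, with ramification type $(2,1)$ above each cusp. So it is not Galois, and part 2 of Proposition 2 applies.

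If $d=10$, the centre $O$ lies on $X$, since the projection has degree divisible by 3. It is determined by $\pi$, so it is rational. Being totally ramified, it maps to a rational elliptic point of order 3 on $X_0(M')$. There is none for $M'>3$: these elliptic points correspond to ideals of $\mathbb Z[\zeta_3]$ with quotient $\mathbb Z/M'$, and no such ideal is stable under complex conjugation.

If $d=12$, Lemma 4 gives $\mu\le720$, so $c=2c(X')\le12$. We have $e_2(X')=0$ because $3\mid M'$. Also $e_3(X')\le m2^\omega\le c(X')$ by (7). Hence
$$R=c(X')+2e_3(X')\le18<2d,$$
a contradiction.

**Suppose $k\ge2$.** Then $X_0(M)$ has no elliptic points, and $\mu=6d(d-3)+6c$. We claim that $c\ge2d$. Let $\delta\in D$ be the class of $1+M/2$.

If $\delta\ne1$, its $d$ fixed points are the cusps with $t$ even. For $e\mid M'$, formula (7) gives $c(2^ke)=c(e)$, and $c(2^je)=c(e)/2$ for $0<j<k$. Thus $d/c=(k-1)/(k+3)$. If $k\ge6$, then $m\ge|I_8|=8$, so $\mu\ge768\,\psi(M')$. This contradicts Lemma 5, using $3\mid M'$ when $d=12$. So $k\le5$, and the claim holds.

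If $\delta=1$, then $X\to X_\Delta(M/2)$ has degree 2, and so has $d$ ramification points. A cusp of denominator $e$ has the same width on both curves unless $2v_2(e)<k$. By the symmetry $e\mapsto M/e$, at most $c/2$ cusps ramify. The claim follows unless $X_\Delta(M/2)$ has elliptic points of order 2.

Such points require $k=2$ and $3\nmid M$, and hence $d=10$. In that case each of the values $v_2(e)=0,1,2$ accounts for $c/3$ cusps, and there are at most $m2^\omega\le c/3$ elliptic points. So $10\le2c/3$ and $\mu\ge510$. This contradicts Lemma 5 at the prime 3, and the claim is proved.

For $d=12$ we now have $\mu\ge792$. Lemma 5 gives $420\mid M$, so $\mu\ge\psi(420)=1152>907$, a contradiction.

For $d=10$ we have $540\le\mu\le756$. Lemma 5 gives $60\mid M$, so $144\mid\mu$. Hence $(\mu,c)$ is $(576,26)$ or $(720,50)$, and $M\in\{60,120,240,300\}$. For the first three values, both 3 and 5 divide $M$ exactly once, so $4\mid c$ by (7). For $M=300$ we have $m=1$ and $c=36$. Each case is a contradiction. ∎
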